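\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Red}{\mathbf{Red}}
\newcommand{\Blue}{\mathbf{Blue}}
\newcommand{\mim}{\mathbf{mim}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\comp}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Enumeration on Graphs of Bounded (Local) MIM-Width\\ without a Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golovach et al.\ showed how to count and enumerate the $1$-minimal and the $1$-maximal $(\sigma,\rho)$-dominating sets of a graph that is given with a linear ordering of bounded maximum induced matching width (MIM-width). We prove that these sets can be enumerated with polynomial delay and polynomial space on all graphs of bounded MIM-width, with no ordering or decomposition in the input. The same construction gives a fully polynomial randomized approximation scheme for their number. It also solves Independent Set and Dominating Set in polynomial time on these graphs, which was open without a decomposition. Exact counting and linear delay are obtained after quasipolynomial preprocessing, and after polynomial preprocessing if a decomposition, not necessarily linear, is given. Finally, we enumerate with polynomial delay and polynomial space the minimal dominating sets of graphs of locally bounded MIM-width, and in particular of unit square graphs given without a realization.
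\end{abstract}

\section{Introduction}

An enumeration algorithm lists all the solutions of a problem. Since there may be exponentially many, one asks that its running time be polynomial in the size of the input and the output, or, more strongly, that the delay between consecutive solutions be polynomial in the size of the input. A central example is the enumeration of the minimal dominating sets of a graph, which is equivalent to the enumeration of the minimal transversals of a hypergraph~\cite{KLMN}. Kobayashi, Kurita and Wasa~\cite{KKW} recently proved a quasipolynomial lower bound for the latter problem under the Exponential Time Hypothesis, so restrictions on the input are needed. Bounded VC-dimension suffices for incremental polynomial time~\cite{MaryVC}, but a conditional lower bound excludes polynomial delay already for hyperedges of size at most four~\cite{MaryLB}. Minimal dominating sets can be enumerated with polynomial delay in, for example, degenerate graphs~\cite{EGM}, chordal graphs~\cite{KLMNU} and chordal bipartite graphs~\cite{CDG}.

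Golovach, Heggernes, Kant\'e, Kratsch, S{\ae}ther and Villanger~\cite{GHKKSV} treated many graph classes at once by means of the linear version of Vatshelle's \emph{maximum induced matching width} (MIM-width)~\cite{Vat}. Their main theorem states that, given a graph and a linear ordering of bounded MIM-width, the $1$-minimal and the $1$-maximal $(\sigma,\rho)$-dominating sets can be counted in polynomial time and enumerated with linear delay. These sets include the minimal dominating sets as a special case. They deduced an incremental polynomial algorithm for the minimal dominating sets of a unit square graph given with a realization.

The ordering in this theorem is a real hypothesis. The known optimization algorithms for bounded MIM-width~\cite{BTV,BDJ} likewise need a decomposition in the input. Deciding whether the MIM-width or the linear MIM-width is at most a certain constant is NP-complete~\cite{BBD,DLN}, and no polynomial algorithm is known that finds a decomposition of width $f(k)$ in graphs of MIM-width $k$, for any function $f$. Bergougnoux, Korhonen and Razgon~\cite{BKR} point out that it is therefore open whether even Independent Set is polynomial on graphs of bounded MIM-width. They solve it in time $n^{O(k\log^2 n)}$.

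In this paper we show that neither linearity nor a given decomposition is needed for polynomial delay. Our main result, in Section~\ref{sec:mim}, enumerates the $1$-minimal and the $1$-maximal $(\sigma,\rho)$-dominating sets of a graph of MIM-width at most $k$ with delay and space $n^{O(k^2)}$, from the graph and $k$ alone. Within the same bound we count these sets approximately and solve the locally checkable optimization problems, which answers the question on Independent Set. We also obtain exact counting and linear delay after $n^{O(k)}$ preprocessing when an arbitrary decomposition is given, which contains the main theorem of~\cite{GHKKSV}. Without a decomposition this preprocessing takes time $n^{O(k\log^2 n)}$, and we do not know whether it can be made polynomial. In Section~\ref{sec:local} we enumerate the minimal dominating sets with polynomial delay and space whenever the balls of radius four have bounded MIM-width. For unit square graphs this improves the incremental polynomial bounds that follow from~\cite{GHKKSV,MaryVC}.

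The main algorithm never finds a decomposition. We prove that, for every solution and every cut of an unknown decomposition, all edges across the cut can be removed by committing to $O(k^2)$ vertices of the solution and discarding a set of other vertices that is described by $O(k^2)$ neighborhoods. The algorithm tries all such descriptions. Working with a polynomial family of separators instead of one decomposition is the idea behind the algorithms of Bouchitt\'e and Todinca~\cite{BT} and the container method of Abrishami et al.~\cite{ACPRT}. To keep the descriptions short we halve them repeatedly, as Robertson and Seymour~\cite{RS} do with separators when they approximate width.

\section{Definitions and preliminaries}\label{sec:defs}

\noindent{\bf Graphs.}
Graphs are finite and simple. For a set $Y$ of vertices we let $N(Y)=\bigcup_{v\in Y}N(v)$ and $N[Y]=Y\cup N(Y)$; note that $N(Y)$ may meet $Y$. We write $\comp{Y}$ for the complement of $Y$ and $N^r[v]$ for the ball of radius $r$ around $v$. The \emph{components} of $Y$ are the vertex sets of the connected components of the subgraph induced by $Y$. As in~\cite{GHKKSV}, a \emph{colored graph} comes with two sets $\Red$ and $\Blue$, possibly overlapping, whose union is the vertex set. We assume that graphs have at least three vertices, as smaller ones are handled by brute force.

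\medskip\noindent{\bf Enumeration.}
An enumeration algorithm lists a family without repetition. Its \emph{delay} bounds the time before the first output, between two outputs and after the last one, apart from any explicitly stated preprocessing. Following a pointer and adding or comparing weights take unit time.

\medskip\noindent{\bf Maximum induced matching width.}
For disjoint vertex sets $A$ and $B$, let $\mim(A,B)$ be the largest $m$ for which there are $a_1,\dots,a_m\in A$ and $b_1,\dots,b_m\in B$ such that $a_ib_j$ is an edge if and only if $i=j$. We call the edges $a_ib_i$ an \emph{induced matching between $A$ and $B$}, and let $\mim(A)=\mim(A,\comp{A})$. A \emph{decomposition} of $G$ is a tree $T$ whose leaves are the vertices of $G$ and whose internal nodes have degree three. Each edge of $T$ divides the leaves into a \emph{cut} $(A,\comp{A})$. The \emph{width} of $T$ is the maximum of $\mim(A)$ over its cuts, and the \emph{MIM-width} of $G$ is the least width of a decomposition. For colored graphs, $\mim(A)$ is replaced by
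\[
\max\{\mim(A\cap\Red,\comp{A}\cap\Blue),\ \mim(A\cap\Blue,\comp{A}\cap\Red)\}.
\]
Throughout, $k\ge1$. A linear ordering of MIM-width at most $k$ in the sense of~\cite{GHKKSV} gives a decomposition of width at most $k$ in which $T$ is a caterpillar. We use two standard facts.

\begin{lem}[\cite{BV}]\label{lem:rep}
If $\mim(A)\le k$, then every $Y\subseteq A$ has a subset $Y'$ with $|Y'|\le k$ and $N(Y')\setminus A=N(Y)\setminus A$.
\end{lem}

\begin{proof}
Take $Y'\subseteq Y$ minimal with the second property. Each of its vertices has a neighbor in $\comp{A}$ that is adjacent to no other vertex of $Y'$. These edges form an induced matching.
\end{proof}

We call $Y'$ an \emph{$A$-representative} of $Y$.

\begin{lem}\label{lem:pierce}
If a family of subtrees of a tree has no $m+1$ pairwise node-disjoint members, then some set of at most $m$ nodes meets all its members.
\end{lem}

\begin{proof}
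Root the tree and take a member whose highest node is as deep as possible. This node lies in every member that meets the chosen one. Remove all these members and use induction.
\end{proof}

\noindent{\bf $(\sigma,\rho)$-domination.}
Fix finite or co-finite sets $\sigma,\rho\subseteq\bN$. A set $D\subseteq\Red$ is a \emph{$\Red$ $(\sigma,\rho)$-dominating set} if $|N(v)\cap D|\in\sigma$ for all $v\in\Blue\cap D$ and $|N(v)\cap D|\in\rho$ for all $v\in\Blue\setminus D$~\cite{TP,GHKKSV}. It is \emph{$1$-minimal} if removing any one vertex destroys this property, and \emph{$1$-maximal} if adding any one vertex of $\Red\setminus D$ does. For $\sigma=\bN$, $\rho=\bN\setminus\{0\}$ and $\Red=\Blue=V(G)$, the $1$-minimal sets are the minimal dominating sets.

We work in a more general setting. Fix $p,d\ge1$. Given sets $X_1,\dots,X_p\subseteq V(G)$, the \emph{profile} of a vertex $v$ is the pair $(\beta,\gamma)\in\{0,1\}^p\times\{0,\dots,d\}^p$, where $\beta_j=1$ if and only if $v\in X_j$, and $\gamma_j=\min(d,|N(v)\cap X_j|)$. A \emph{$(p,d)$-local problem} on an uncolored graph $G$ prescribes a set of allowed profiles for each vertex. Its \emph{solutions} are the tuples $(X_1,\dots,X_p)$ for which every vertex has an allowed profile. If the vertices have weights, the weight of a solution is that of $X_1$. Constants hidden in the $O$-notation depend only on $\sigma,\rho$ or on $p,d$.

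\medskip\noindent{\bf Circuits.}
A \emph{circuit} is a directed acyclic graph with an output gate, in which every gate computes a family of sets. An \emph{element gate} computes $\{\{v\}\}$ for some element $v$. A \emph{union gate} computes the union of its inputs. A \emph{product gate} with inputs $\cF_1,\dots,\cF_r$ computes
\[
\cF_1\times\dots\times\cF_r=\{F_1\cup\dots\cup F_r\mid F_i\in\cF_i\},
\]
and we require that no element occurs below two of its inputs. The empty union is $\emptyset$ and the empty product is $\{\emptyset\}$. The circuit is \emph{unambiguous} if the inputs of each union gate compute pairwise disjoint families. Its \emph{size} is the number of gates and arcs.

These circuits are a version of Darwiche's DNNF circuits~\cite{Dar}, which are $\wedge,\vee$-circuits over literals in which no variable occurs below two inputs of an $\wedge$-gate. We use the following result.

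\begin{thm}[Meel and de Colnet~\cite{MdC}]\label{thm:fpras}
Given a DNNF circuit $\varphi$, one can compute in time polynomial in $|\varphi|$, $1/\varepsilon$ and $\log(1/\eta)$ a number that, with probability at least $1-\eta$, is within a factor $1\pm\varepsilon$ of the number of satisfying assignments of $\varphi$.
\end{thm}

The next lemma collects known algorithms on circuits; for part (c) see~\cite{ABJM}.

\begin{lem}\label{lem:circuit}
Let a circuit of size $m$ compute a family $\cF$ whose members all have $n\ge1$ elements.
\begin{enumerate}[label=\rm(\alph*)]
\item One can find a member of minimum weight in time $m^{O(1)}$, and enumerate $\cF$ with delay and space $m^{O(1)}$.
\item One can approximate $|\cF|$ as in Theorem~\ref{thm:fpras} in time polynomial in $m$, $1/\varepsilon$ and $\log(1/\eta)$.
\item If the circuit is unambiguous, one can compute $|\cF|$ in time $m^{O(1)}$, and enumerate $\cF$ with delay $O(n)$ using preprocessing time and space $m^{O(1)}$.
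\end{enumerate}
\end{lem}

\begin{proof}
(a) Evaluate unions as minima and products as sums. With weights $-1$ on a set $I$, $+1$ on a disjoint set $I'$ and $0$ elsewhere, this decides whether some member contains $I$ and avoids $I'$. Backtracking over the elements with this test never enters an empty branch.

(b) Replace unions by $\vee$ and products by $\wedge$. Conjoin each input $h$ of a union gate $g$ with the negations of the elements that occur below $g$ but not below $h$. The result is a DNNF circuit whose satisfying assignments are the members of $\cF$.

(c) For counting, evaluate unions as sums and products as products. For enumeration, delete the gates that compute $\emptyset$ and then those that do not reach the output. Going down from the output, we see that each remaining gate computes sets of a single size. Delete the gates for which this size is zero, and bypass the products with one input. Then repeatedly replace an input of a union gate that is itself a union gate by its own inputs. The members of $\cF$ now correspond bijectively to the trees obtained by unfolding the circuit from the output, keeping all inputs of each product and one input of each union. Such a tree has $n$ leaves and $O(n)$ nodes. To pass to the next tree, advance the last union node in preorder that has a next input, and take the first input at all later union nodes. This takes time $O(n)$.
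\end{proof}

\section{Enumeration for graphs of bounded MIM-width}\label{sec:mim}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be an $n$-vertex colored graph of MIM-width at most $k$, and let $\cD$ be the family of its $1$-minimal (or $1$-maximal) $\Red$ $(\sigma,\rho)$-dominating sets. Given $G$ and $k$, but no decomposition, one can
\begin{enumerate}[label=\rm(\alph*)]
\item enumerate $\cD$ with delay and space $n^{O(k^2)}$, and find a member of minimum or maximum weight, if $\cD\ne\emptyset$, in time $n^{O(k^2)}$;
\item approximate $|\cD|$ within a factor $1\pm\varepsilon$, with probability at least $1-\eta$, in time $n^{O(k^2)}\cdot\mathrm{poly}(1/\varepsilon,\log(1/\eta))$;
\item compute $|\cD|$ exactly and enumerate $\cD$ with delay $O(n)$, using preprocessing time and space $n^{O(k\log^2n)}$.
\end{enumerate}
If a decomposition of width at most $k$ is given, the bound in {\rm(c)} becomes $n^{O(k)}$. All these statements also hold for the solutions of a $(p,d)$-local problem on a graph of MIM-width at most $k$.
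\end{thm}

The bound on the width is a promise, which the algorithms do not verify. Independent sets, dominating sets and list colorings with $q$ colors are solutions of local problems, so we obtain the following.

\begin{cor}
Maximum Weight Independent Set, Minimum Weight Dominating Set and, for fixed $q$, List $q$-Coloring can be solved in time $n^{O(k^2)}$ on graphs of MIM-width at most $k$, without a decomposition.
\end{cor}

As in~\cite{GHKKSV}, coloring the vertices of a hypergraph red and its hyperedges blue gives a statement on transversals.

\begin{cor}
For fixed $k$, the minimal dominating sets of a graph of MIM-width at most $k$, and the minimal transversals of a hypergraph whose incidence graph has MIM-width at most $k$, can be enumerated with polynomial delay and polynomial space, without a decomposition.
\end{cor}

In Section~\ref{sec:reduction} we reduce all the problems in Theorem~\ref{thm:main} to a single one. Section~\ref{sec:cut} contains the structural lemma on cuts, from which Section~\ref{sec:circuit} builds the circuit for (a) and (b). Section~\ref{sec:exact} builds the unambiguous circuits for (c) and completes the proof.

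\subsection{Choices and demands}\label{sec:reduction}

\begin{lem}\label{lem:tolocal}
There is $d$, depending only on $\sigma$ and $\rho$, with the following property. From a colored graph $G$ one can construct in polynomial time a $(2,d)$-local problem on a spanning subgraph $G'$ such that $(X_1,X_2)\mapsto X_1$ is a bijection from its solutions to $\cD$. A decomposition of $G$ of width at most $k$ has width at most $2k$ for the uncolored graph $G'$.
\end{lem}

\begin{proof}
Keep only the edges $uv$ with $u\in\Red$ and $v\in\Blue$. This does not change $\cD$. An induced matching of $G'$ between $A$ and $\comp{A}$ splits into an induced matching of $G$ between $A\cap\Red$ and $\comp{A}\cap\Blue$ and one between $A\cap\Blue$ and $\comp{A}\cap\Red$. This gives the bound $2k$.

Choose $d\ge1$ so that each of $\sigma,\rho$ contains all or none of the integers $i\ge d-1$. Write $D=X_1$ and $c_v=|N(v)\cap D|$, and let $\mu_v=\sigma$ if $v\in D$ and $\mu_v=\rho$ otherwise. We require that $D\subseteq\Red$ and that $c_v\in\mu_v$ for all blue $v$.

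For $1$-minimal sets we also require that $X_2=\{v\in\Blue\mid c_v-1\notin\mu_v\}$, and that every $u\in D$ has a neighbor in $X_2$ or is blue with $c_u\notin\rho$. The last condition says exactly that $D\setminus\{u\}$ is not a $\Red$ $(\sigma,\rho)$-dominating set. For $1$-maximal sets we require instead that $X_2=\{v\in\Blue\mid c_v+1\notin\mu_v\}$, and that every $u\in\Red\setminus D$ has a neighbor in $X_2$ or is blue with $c_u\notin\sigma$. All these are conditions on profiles, and $D$ determines $X_2$.
\end{proof}

An \emph{instance} is a graph $H$ with a set $C$ of \emph{choice} vertices such that every edge has an end in $C$. The other vertices are \emph{demand} vertices. For $W\subseteq V(H)$, let $\Sol(W)$ be the family of independent sets $X\subseteq W\cap C$ such that every demand vertex of $W$ has a neighbor in $X$. Let $\Sol(H)=\Sol(V(H))$. Clearly, $\Sol(W)$ is the product of the families $\Sol(K)$ over the components $K$ of $W$.

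\begin{lem}\label{lem:toinstance}
From a $(p,d)$-local problem on an $n$-vertex graph $G$ one can construct in polynomial time an instance $H$ such that the members of $\Sol(H)$ have $n$ elements and correspond bijectively to the solutions of the problem. Any decomposition of $G$ of width at most $k$ can be turned in polynomial time into a decomposition of $H$ of width $O(k)$.
\end{lem}

\begin{proof}
Each vertex of $H$ is \emph{owned} by a vertex $v$ of $G$. The choice vertices owned by $v$ are the tuples $(v,\beta,Y_1,\dots,Y_p)$ such that $(\beta,(|Y_1|,\dots,|Y_p|))$ is an allowed profile of $v$, where each $Y_j$ is either a subset of $N_G(v)$ of size less than $d$ or a symbol $*$ of size $d$. They form a clique, and $v$ owns a demand vertex adjacent to exactly this clique. Moreover, for each $j\le p$ and each $Y\subseteq N_G(v)$ with $|Y|<d$, the vertex $v$ owns a demand vertex $(v,j,Y)$, adjacent to the choice vertices of $v$ with $|Y_j|\le|Y|$.

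If $x$ is the demand vertex $(v,j,Y)$, or a choice vertex of $v$ with $Y_j=Y\ne*$, we say that $x$ \emph{watches} $(u,j)$ for every $u\in N_G(v)\setminus Y$. Whenever $x$ watches $(u,j)$, we join $x$ to all choice vertices of $u$ with $\beta_j=1$. This completes $H$.

A member of $\Sol(H)$ contains exactly one choice vertex of each $v$. Consider any such selection, and let $X_j$ be the set of those $v$ whose selected vertex has $\beta_j=1$. The selection is independent if and only if $N_G(v)\cap X_j\subseteq Y_j$ whenever the selected vertex of $v$ has $Y_j\ne*$. It dominates all the vertices $(v,j,Y)$ if and only if $N_G(v)\cap X_j$ lies in no set of size less than $|Y_j|$, that is, $|N_G(v)\cap X_j|\ge|Y_j|$. Together these conditions say that $Y_j=N_G(v)\cap X_j$ if this set has fewer than $d$ elements, and that $Y_j=*$ otherwise. This gives the bijection.

Given a decomposition of $G$, replace each leaf $v$ by a rooted binary tree whose leaves are the vertices owned by $v$. A cut of the new tree is either \emph{old}, that is, inherited through the owners from a cut of the given tree, or has a side whose vertices all have the same owner. Consider an induced matching across a cut.

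Matching edges whose ends have the same owner occur only for cuts of the second kind, and for one owner. Adjacency between two vertices of this owner depends only on their types, where the type of a choice vertex is its profile, the type of $(v,j,Y)$ is $(j,|Y|)$, and the remaining demand vertex has a type of its own. The ends of these edges on one side thus have distinct types, so there are $O(1)$ such edges.

Every other matching edge can be written as $xy$, where $x$ watches $(u,j)$ and $y$ is a choice vertex of $u$ with $\beta_j=1$. Divide these edges into $2p$ classes according to $j$ and the side of $x$. Let $x_1y_1,\dots,x_my_m$ be one class, and let $v_i$ and $u_i$ own $x_i$ and $y_i$. For $l\ne i$ the vertex $x_i$ does not watch $(u_l,j)$. Hence the $u_l$ are distinct, and $v_i$ is adjacent to at most $d-1$ vertices $u_l$ with $l\ne i$. Join two indices $i\ne l$ if $v_iu_l$ or $v_lu_i$ is an edge of $G$. Every subgraph of this graph has average degree at most $2d-2$, so it has an independent set $I$ with $|I|\ge m/(2d-1)$. For $i,l\in I$, $v_iu_l$ is an edge if and only if $i=l$. If the cut is old, then $|I|\le k$. Otherwise all the $v_i$ or all the $u_i$ are equal, and $|I|\le1$. The width is therefore at most $2p(2d-1)k+O(1)$.
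\end{proof}

Note that $H$ is constructed without any decomposition of $G$.

\subsection{Removing the edges across a cut}\label{sec:cut}

Fix a graph $H$, a decomposition $T$ of width at most $k$, and a set $X\subseteq V(H)$. For a vertex $v$, let $\tau(v)$ be the smallest subtree of $T$ that contains $v$ and $N(v)\cap X$. A \emph{pair} is a couple $(P,Q)$ of sets of at most $k$ vertices each. It is \emph{separated} by an edge $e$ of $T$ if one component of $T-e$ contains $\tau(v)$ for all $v\in P$ and the other contains $\tau(v)$ for all $v\in Q$. In this case
\begin{equation}\label{eq:pair}
N(P)\cap N(Q)\cap X=\emptyset.
\end{equation}

Representatives alone give a small $R\subseteq X$ such that every edge $ab$ across a cut has $a\in N(R)$ or $b\notin X$. But the set of vertices $b$ to be discarded then depends on the cut, which the algorithm does not know. The following lemma replaces it by a set that avoids $X$ and can be computed from $H$ and a few vertices.

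\begin{lem}\label{lem:cut}
Let $A\subseteq V(H)$ with $\mim(A)\le k$. There are a set $R\subseteq X$ with $|R|\le6k^2$, a set $U$ with $|U|\le k$ and $N(U)\cap X=\emptyset$, and a set $\cP$ of at most $6k$ separated pairs, such that every edge $ab$ with $a\in A$ and $b\in\comp{A}$ satisfies
\[
a\in N(R)\qquad\text{or}\qquad b\in N(U)\cup\bigcup_{(P,Q)\in\cP}\bigl(N(P)\cap N(Q)\bigr).
\]
\end{lem}

\begin{proof}
Let $t$ be an internal node of $T$, and let $V_1,V_2,V_3$ be the sets of vertices of $H$ in the three components of $T-t$. Choose a $V_i$-representative of $X\cap V_i$ for each $i$, and let $R_t$ be their union, so $|R_t|\le3k$. If $t\in\tau(v)$, then $v$ has a neighbor in $X\cap V_i$ for some $V_i$ that does not contain $v$. Hence
\begin{equation}\label{eq:node}
t\in\tau(v)\quad\Longrightarrow\quad v\in N(R_t).
\end{equation}

Let $U$ be an $A$-representative of the set of vertices of $A$ that have no neighbor in $X$. It remains to treat the vertices $b\in\comp{A}\setminus N(U)$. The \emph{trees of $b$} are the trees $\tau(a)$ with $a\in N(b)\cap A$. Each of them contains an edge, since $b\notin N(U)$. Call $b$ \emph{heavy} if three of its trees are pairwise node-disjoint, and \emph{light} otherwise.

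\smallskip\noindent\emph{Light vertices.}
By Lemma~\ref{lem:pierce}, two nodes $t,t'$ meet all the trees of a light vertex $b$. We may take them internal, because a tree of $b$ that contains a leaf of $T$ also contains its neighbor. By~\eqref{eq:node}, $N(b)\cap A\subseteq N(R_t\cup R_{t'})$. Let $R$ be the union of these sets $R_t\cup R_{t'}$ over the at most $k$ vertices $b$ in an $\comp{A}$-representative of the set of light vertices. Then $|R|\le6k^2$, and every vertex of $A$ with a light neighbor lies in $N(R)$.

\smallskip\noindent\emph{Heavy vertices.}
An edge $e$ of $T$ \emph{splits} a heavy vertex $b$ if each component of $T-e$ contains a tree of $b$. Some edge splits $b$, as $b$ has two disjoint trees. If $e$ and $e'$ split $b$, so does every edge between them: use the tree on the far side of $e$ and the tree on the far side of $e'$. Thus the edges that split $b$ form a subtree $T_b$. We claim that
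\begin{equation}\label{eq:meet}
\text{every tree of $b$ has a node in $T_b$.}
\end{equation}
Suppose that a tree $\tau$ of $b$ does not. Let $f$ be the first edge of the path from $T_b$ to $\tau$, let $t$ be its end in $T_b$, and let $e$ be an edge of $T_b$ at $t$. The component of $T-e$ without $t$ contains a tree of $b$. This tree and $\tau$ show that $f$ splits $b$, although $f$ is not in $T_b$. This proves~\eqref{eq:meet}.

Suppose now that $T_{b_1},\dots,T_{b_m}$ are pairwise node-disjoint, with $m\ge2$. We show that $m<2k$. Contract each $T_{b_i}$ to a node, and take the smallest subtree that contains the $m$ new nodes. Call its edges at the $i$-th new node the \emph{exits} of $T_{b_i}$. All leaves of this subtree are new nodes, and a tree has more leaves than nodes of degree at least three. Hence more than $m/2$ of the trees $T_{b_i}$ have at most two exits. For each such $i$, one of three disjoint trees of $b_i$, say $\tau(a_i)$ with $a_i\in N(b_i)\cap A$, contains no exit of $T_{b_i}$. By~\eqref{eq:meet} it meets $T_{b_i}$, so it meets no $T_{b_j}$ with $j\ne i$. By~\eqref{eq:meet} for $b_j$, the vertex $a_i$ is not adjacent to $b_j$. The edges $a_ib_i$ thus form an induced matching between $A$ and $\comp{A}$, and $m/2<k$.

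By Lemma~\ref{lem:pierce}, at most $2k$ nodes meet all the trees $T_b$. Each $T_b$ has an edge, so every heavy vertex is split by one of the at most $6k$ edges incident with these nodes. For each such edge $e$, let $T'$ and $T''$ be the components of $T-e$, and let $P_e$ and $Q_e$ be $A$-representatives of
\[
\{a\in A\mid\tau(a)\subseteq T'\}\qquad\text{and}\qquad\{a\in A\mid\tau(a)\subseteq T''\}.
\]
The pair $(P_e,Q_e)$ is separated by $e$, and every heavy vertex split by $e$ lies in $N(P_e)\cap N(Q_e)$. These pairs form $\cP$.
\end{proof}

\subsection{Constructing the circuit}\label{sec:circuit}

\begin{prop}\label{prop:compile}
Given $k$ and an $n$-vertex instance $H$ of MIM-width at most $k$, one can construct a circuit for $\Sol(H)$ in time $n^{O(k^2)}$.
\end{prop}

A \emph{description} is a triple $\delta=(S,U,\cP)$, where $S,U\subseteq V(H)$ and $\cP$ is a set of pairs. Its \emph{length} is $\|\delta\|=|S|+|U|+2k|\cP|$. We let
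\[
F(\delta)=C\cap\Bigl(N(U)\cup\bigcup_{(P,Q)\in\cP}\bigl(N(P)\cap N(Q)\bigr)\Bigr),
\qquad Z(\delta)=N[S]\cup F(\delta).
\]
Thus $Z(\delta)$ is what disappears when we put $S$ in the solution and discard $F(\delta)$. We write $\delta+\delta'$ for the coordinatewise union, so that $Z(\delta+\delta')=Z(\delta)\cup Z(\delta')$ and $\|\delta+\delta'\|\le\|\delta\|+\|\delta'\|$.

Let $s=120k^2$. A \emph{block} is a component of $H-Z(\delta)$ for some $\delta$ with $\|\delta\|\le2s$. In particular the components of $H$ are blocks.

\paragraph{The gates.}
There is an element gate for every choice vertex and a union gate $g_K$ for every block $K$. The output is the product of the gates $g_K$ over the components $K$ of $H$. We identify a gate with the family that it computes.

\paragraph{The inputs of $g_K$.}
If $K$ has no demand vertex, then $g_K$ has the input $\{\emptyset\}$. In addition, call a description $\delta=(S,U,\cP)$ with $\|\delta\|\le2s$ a \emph{move at $K$} if
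\begin{enumerate}[label=(M\arabic*),leftmargin=1.3cm]
\item $S$ is an independent subset of $K\cap C$,
\item $Z(\delta)\cap K\ne\emptyset$, and
\item all components $K_1,\dots,K_r$ of $K\setminus Z(\delta)$ are blocks (possibly $r=0$).
\end{enumerate}
Each move at $K$ gives $g_K$ the input $\{S\}\times g_{K_1}\times\dots\times g_{K_r}$, where $\{S\}$ is a product of element gates.

\begin{lem}\label{lem:sound}
This is a circuit, it can be constructed from $H$ and $k$ in time $n^{O(k^2)}$, and $g_K\subseteq\Sol(K)$ for every block $K$.
\end{lem}

\begin{proof}
There are $n^{O(s)}$ descriptions of length at most $2s$, so all blocks and moves can be listed in time $n^{O(k^2)}$. By (M2) the blocks $K_i$ are smaller than $K$, so there is no cycle. By induction only elements of $K$ occur below $g_K$, so the products are legal. For a move $\delta$, the set $S$ has no neighbor in $K\setminus Z(\delta)$ and dominates every demand vertex of $Z(\delta)$. Hence $\{S\}\times\Sol(K\setminus Z(\delta))\subseteq\Sol(K)$, and the last claim follows by induction.
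\end{proof}

We now show that no solution is lost. Fix $X\in\Sol(H)$ and, for the analysis only, a decomposition $T$ of width at most $k$. Separated pairs are understood with respect to $X$ and $T$. A set $K$ is \emph{closed} if no vertex of $X\setminus K$ has a neighbor in $K$. It is \emph{good} if it is closed and is a component of $H-Z(\delta)$ for a description $\delta$ with $\|\delta\|\le s$ whose pairs are all separated.

\begin{lem}\label{lem:complete}
If $K$ is good, then $X\cap K\in g_K$.
\end{lem}

\begin{proof}
We use induction on $|K|$. If $X\cap K=\emptyset$, then $K$, being closed, has no demand vertex, and $\emptyset\in g_K$. So let $x\in X\cap K$, and let $\delta=(S,U,\cP)$ witness that $K$ is good. We make two moves. The first splits $K$ at a node of $T$, and the second allows each part to forget half of $\delta$.

\smallskip\noindent\emph{Choosing the node.}
For each pair in $\cP$ fix an edge of $T$ that separates it, and put a load of $2k$ on that edge. Put a load of $1$ on each leaf in $S$, and a further load of $1$ on each leaf in $U$. The total load is at most $s$. There is an internal node $t$ such that each of the components $T_1,T_2,T_3$ of $T-t$ carries a load of at most $s/2$. Indeed, start at any internal node, and as long as some component carries more, move to the neighboring node in that component. This node is internal, as a leaf carries at most $2$. The walk never turns back, as the two sides of an edge cannot both carry more than $s/2$. Let $V_i$ be the set of vertices of $H$ in $T_i$.

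\smallskip\noindent\emph{The first move.}
Apply Lemma~\ref{lem:cut} to $V_1$, $V_2$ and $V_3$, take the coordinatewise union of the results, and add $x$ to the first coordinate. We obtain a description $\delta_1=(R,U_1,\cP_1)$ with $x\in R\subseteq X$, whose pairs are separated, and with
\[
\|\delta_1\|\le1+3(6k^2+k+12k^2)\le58k^2.
\]
By Lemma~\ref{lem:cut} and~\eqref{eq:pair}, $F(\delta_1)\cap X=\emptyset$. Every edge of $H$ between two different sets $V_i$ can be written as $ab$ with $b\in C$. Lemma~\ref{lem:cut}, for the set $V_i$ containing $a$, gives $a\in N(R)$ or $b\in F(\delta_1)$. Hence
\begin{equation}\label{eq:split}
\text{$Z(\delta_1)$ contains an end of every edge between two different sets $V_i$.}
\end{equation}

As $K$ is closed, $N[R]\cap K=N[R\cap K]\cap K$. So $(R\cap K,U_1,\cP_1)$ removes the same vertices from $K$ as $\delta_1$ does, and $x$ is among them. The components of $K\setminus Z(\delta_1)$ are components of $H-Z(\delta+\delta_1)$, and hence blocks. Thus $(R\cap K,U_1,\cP_1)$ is a move at $K$. Since $X$ is independent and avoids $F(\delta_1)$, we have $X\cap Z(\delta_1)=R$. It therefore suffices to prove that $X\cap L\in g_L$ for every component $L$ of $K\setminus Z(\delta_1)$.

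Such a component is smaller than $K$. It is closed, because a vertex of $X\setminus L$ lies outside $K$, in $R$, or in another component, and in no case has a neighbor in $L$. By~\eqref{eq:split}, we may assume that $L\subseteq V_1$.

\smallskip\noindent\emph{The second move.}
Let $\cP'$ be the set of pairs of $\cP$ whose fixed edge lies in $T_1$. Consider a pair in $\cP\setminus\cP'$, with fixed edge $e$. The tree $T_1$ lies in one component of $T-e$. So one of the two sets of the pair consists of vertices $v$ for which $\tau(v)$ is disjoint from $T_1$. Let $U_2$ be the union of these sets, one for each pair in $\cP\setminus\cP'$, and let $\delta_2=(\emptyset,U_2,\emptyset)$. Then $\|\delta_2\|\le s$, and
\begin{equation}\label{eq:second}
U_2\cap V_1=\emptyset,\qquad Z(\delta_2)\cap X\cap V_1=\emptyset.
\end{equation}
Moreover, $Z(\delta_2)$ contains $C\cap N(P)\cap N(Q)$ for every $(P,Q)\in\cP\setminus\cP'$, so these pairs are redundant in $\delta+\delta_2$.

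Let $S^*$ and $U^*$ be $\comp{V_1}$-representatives of $S\setminus V_1$ and of $(U\setminus V_1)\cup U_2$, and let
\[
\delta'=\bigl((S\cap V_1)\cup S^*,\ (U\cap V_1)\cup U^*,\ \cP'\bigr).
\]
Then $Z(\delta')\cap V_1=Z(\delta+\delta_2)\cap V_1$. By the choice of $t$, $\|\delta'\|\le s/2+2k$. Hence $\|\delta'+\delta_1\|\le60k^2+2k+58k^2\le s$, and all pairs of $\delta'+\delta_1$ are separated.

Let $M$ be a component of $L\setminus Z(\delta_2)$. It is a component of $H-Z(\delta+\delta_2+\delta_1)$ contained in $V_1$. The sets $Z(\delta+\delta_2+\delta_1)$ and $Z(\delta'+\delta_1)$ agree on $V_1$, and by~\eqref{eq:split} each contains an end of every edge leaving $V_1$. So $M$ is also a component of $H-Z(\delta'+\delta_1)$. It is closed, because $L$ is closed and $X\cap L$ avoids $Z(\delta_2)$ by~\eqref{eq:second}. Thus $M$ is good, and $X\cap M\in g_M$ by induction.

If $Z(\delta_2)\cap L=\emptyset$, then $M=L$ and we are done. Otherwise $\delta_2$ is a move at $L$. By~\eqref{eq:second}, $X\cap L$ is the union of the sets $X\cap M$, so $X\cap L\in g_L$.
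\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compile}]
By Lemma~\ref{lem:sound} the output is contained in $\Sol(H)$. For every $X\in\Sol(H)$, the empty description shows that the components of $H$ are good. By Lemma~\ref{lem:complete} the output contains $X$.
\end{proof}

\subsection{Exact counting and linear delay}\label{sec:exact}

The circuit of Section~\ref{sec:circuit} may produce a solution in many ways. We now build unambiguous circuits by adapting two known methods to instances. The first is the dynamic programming of~\cite{BTV}, written as a circuit as is done for CNF formulas in~\cite{BCMS}.

\begin{prop}\label{prop:given}
Given an $n$-vertex instance $H$ and a decomposition of width at most $k$, one can construct an unambiguous circuit for $\Sol(H)$ in time $n^{O(k)}$.
\end{prop}

\begin{proof}
Root the tree at a new node that subdivides an edge, and let $V_t$ be the set of leaves below a node $t$. By Lemma~\ref{lem:rep}, the families
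\[
\mathsf{Out}_t=\{N(X)\setminus V_t\mid X\subseteq C\cap V_t\},\qquad
\mathsf{In}_t=\{N(X)\cap V_t\mid X\subseteq C\setminus V_t\}
\]
are obtained already from the sets $X$ of size at most $k$. For $Y\in\mathsf{Out}_t$ and $I\in\mathsf{In}_t$ we create a gate for
\[
g(t,Y,I)=\{X\in\Sol(V_t\setminus I)\mid N(X)\setminus V_t=Y\}.
\]
At a leaf this is an explicit family of at most two sets. If $t$ has children $a$ and $b$, classify the sets $X$ by $Y_a=N(X\cap V_a)\setminus V_a$ and $Y_b=N(X\cap V_b)\setminus V_b$. This shows that $g(t,Y,I)$ is the disjoint union of the products
\[
g\bigl(a,Y_a,(I\cup Y_b)\cap V_a\bigr)\times g\bigl(b,Y_b,(I\cup Y_a)\cap V_b\bigr)
\]
over all $Y_a\in\mathsf{Out}_a$ and $Y_b\in\mathsf{Out}_b$ with $(Y_a\cup Y_b)\setminus V_t=Y$. The third arguments belong to $\mathsf{In}_a$ and $\mathsf{In}_b$. The output is $g(t,\emptyset,\emptyset)$ at the root.
\end{proof}

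The second method is the neighbor-depth branching that Bergougnoux, Korhonen and Razgon~\cite{BKR} use for Independent Set.

\begin{prop}\label{prop:quasi}
Given $k$ and an $n$-vertex instance $H$ of MIM-width at most $k$, one can construct an unambiguous circuit for $\Sol(H)$ in time $n^{O(k\log^2n)}$.
\end{prop}

\begin{proof}
For $v\in Y\cap C$ we have the disjoint union
\begin{equation}\label{eq:branch}
\Sol(Y)=\Sol(Y\setminus\{v\})\ \uplus\ \bigl(\{\{v\}\}\times\Sol(Y\setminus N[v])\bigr).
\end{equation}
We construct a circuit for $\Sol(W)$ recursively, starting with $W=V(H)$. The case $|W|\le1$ is trivial, so let $|W|\ge2$. Call $Y\subseteq W$ \emph{$0$-easy} if all its components have at most $2|W|/3$ vertices. For $r\ge1$, call it \emph{$r$-easy} if it is $0$-easy, or if there is $v\in Y\cap C$ such that $Y\setminus N[v]$ is $(r-1)$-easy and $Y\setminus\{v\}$ is $r$-easy.

Every subset $Y'$ of an $r$-easy set $Y$ is $r$-easy. This follows by induction on $|Y|$: use the same vertex $v$ if $v\in Y'$, and use $Y'\subseteq Y\setminus\{v\}$ otherwise. So we can test greedily whether $Y$ is $r$-easy. While $Y$ is not $0$-easy, delete any $v\in Y\cap C$ for which $Y\setminus N[v]$ is $(r-1)$-easy, and reject if there is none. This makes at most $n^2$ recursive calls, and hence takes time $n^{O(r)}$. If it succeeds, then~\eqref{eq:branch} expresses $\Sol(Y)$ unambiguously in terms of at most $(n+1)^r$ families $\Sol(Y')$ with $Y'$ $0$-easy.

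We claim that $W$ is $r$-easy for $r=2(\lfloor k\ln n\rfloor+1)$. A decomposition of width at most $k$ has a cut $(A,\comp{A})$ with at most $2|W|/3$ vertices of $W$ on each side. For $Y\subseteq W$, let $\partial_A(Y)$ be the set of vertices of $Y\setminus A$ with a neighbor in $Y\cap C\cap A$, and define $\partial_{\comp{A}}(Y)$ symmetrically. These sets do not grow when $Y$ shrinks, and $Y$ is $0$-easy when both are empty. If one of them is not empty, then by Lemma~\ref{lem:rep} some $v\in Y\cap C$ is adjacent to at least a $1/k$ fraction of it. Passing to $Y\setminus N[v]$ multiplies its size by at most $1-1/k$. This can happen at most $\lfloor k\ln n\rfloor+1$ times for each of the two sets, which proves the claim.

Writing each $\Sol(Y')$ as a product over components, we have expressed $\Sol(W)$, in time $n^{O(k\log n)}$, through $n^{O(k\log n)}$ sets of size at most $2|W|/3$. The recursion has depth $O(\log n)$.
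\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:tolocal} and~\ref{lem:toinstance} give an instance $H$ with $n^{O(1)}$ vertices and MIM-width $O(k)$. The members of $\Sol(H)$ have $n$ elements and correspond bijectively to the required solutions, which can be read off in time $O(n)$. Give each choice vertex with $\beta_1=1$ the weight of its owner, and the others weight zero; negate the weights to maximize. Parts (a) and (b) follow from Proposition~\ref{prop:compile} and Lemma~\ref{lem:circuit}. Part (c) follows from Lemma~\ref{lem:circuit}(c) with Proposition~\ref{prop:quasi}, or with Proposition~\ref{prop:given} if a decomposition is given.
\end{proof}

\section{Enumeration of minimal dominating sets for graphs of locally bounded MIM-width}\label{sec:local}

For minimal dominating sets it is enough to bound the width of small balls.

\begin{thm}\label{thm:local}
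Given $k$ and an $n$-vertex graph $G$ such that $G[N^4[v]]$ has MIM-width at most $k$ for every vertex $v$, one can enumerate the minimal dominating sets of $G$ with delay and space $n^{O(k^2)}$.
\end{thm}

A \emph{unit square graph} is an intersection graph of axis-parallel unit squares in the plane. In such a graph every ball of radius $r$ induces a graph of linear MIM-width $O(r^2)$~\cite[Section~4.1]{GHKKSV}. This gives the following.

\begin{cor}
The minimal dominating sets of a unit square graph, given without a realization, can be enumerated with polynomial delay and polynomial space.
\end{cor}

We use ordered generation~\cite{EGM,BDHPR}, in which partial solutions are arranged in a tree. Usually the parent of a solution is obtained by deleting vertices greedily. In Section~\ref{sec:tree} we use a different rule, under which the parent need not be a subset of its child. In Section~\ref{sec:children} we show that finding the children is then a local problem.

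\subsection{The tree of partial solutions}\label{sec:tree}

Order the vertices arbitrarily as $v_1,\dots,v_n$, and let $U_i=\{u\mid N[u]\subseteq\{v_1,\dots,v_i\}\}$. Let $\cD_i$ be the family of inclusion-minimal sets $D$ with $U_i\subseteq N[D]$. Its members are subsets of $\{v_1,\dots,v_i\}$. We have $\cD_0=\{\emptyset\}$, and $\cD_n$ is the family of minimal dominating sets. A vertex $u$ is \emph{private} for $y\in D$ if $N[u]\cap D=\{y\}$. A set that dominates $U_i$ is in $\cD_i$ if and only if each of its vertices has a private vertex in $U_i$. Note that
\begin{equation}\label{eq:layers}
U_i\setminus U_{i-1}\subseteq N[v_i]\qquad\text{and}\qquad U_{i-1}\cap N[v_i]=\emptyset.
\end{equation}

Fix $i\ge1$ and let $B=N^2[v_i]$. For $D\in\cD_{i-1}$, let $D^+=D$ if $D$ dominates $U_i$, and $D^+=D\cup\{v_i\}$ otherwise. By~\eqref{eq:layers}, $D\mapsto D^+$ is an injection from $\cD_{i-1}$ to $\cD_i$. Call the members of $\cD_i$ outside its image \emph{new}.

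\begin{lem}\label{lem:new}
Let $E\in\cD_i$. Then some $D\in\cD_{i-1}$ satisfies $D\setminus B=E\setminus B$. Moreover, $E$ is new if and only if some $y\in(E\cap B)\setminus\{v_i\}$ has no private vertex in $U_{i-1}$.
\end{lem}

\begin{proof}
A private vertex of $y\in E\setminus B$ lies outside $N[v_i]$. So by~\eqref{eq:layers} every such $y$ has a private vertex in $U_{i-1}$. Any minimal subset $D$ of $E$ that dominates $U_{i-1}$ therefore contains $E\setminus B$.

If $E=D^+$, then by~\eqref{eq:layers} all vertices of $D=E\setminus\{v_i\}$ keep their private vertices in $U_{i-1}$. Conversely, suppose that all vertices of $(E\cap B)\setminus\{v_i\}$, and hence all vertices of $D=E\setminus\{v_i\}$, have private vertices in $U_{i-1}$. By~\eqref{eq:layers}, $D$ dominates $U_{i-1}$, so $D\in\cD_{i-1}$. The minimality of $E$ gives $E=D^+$.
\end{proof}

The \emph{parent} of $D^+$ is $D$. The parent of a new set $E$ is the lexicographically first $D\in\cD_{i-1}$ with $D\setminus B=E\setminus B$. This defines a rooted tree whose nodes at depth $i$ are the members of $\cD_i$, and in which every node at depth less than $n$ has a child.

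\subsection{Generating the children}\label{sec:children}

\begin{lem}\label{lem:children}
Under the hypothesis of Theorem~\ref{thm:local}, the children of $D\in\cD_{i-1}$ can be enumerated with delay and space $n^{O(k^2)}$.
\end{lem}

\begin{proof}
Let $J=D\setminus B$ and $j\in\{i-1,i\}$. We describe the sets $E\in\cD_j$ with $E\setminus B=J$ by a $(2,2)$-local problem on $G[N^4[v_i]]$. Write $E=J\cup X_1$, and require that
\begin{enumerate}[label=(\roman*)]
\item $X_1\subseteq B$, and $E$ dominates $U_j\cap N^3[v_i]$;
\item $X_2=\{u\in U_j\cap N^3[v_i]\mid |N[u]\cap E|=1\}$;
\item every $y\in E\cap N^4[v_i]$ lies in $N[X_2]$ or has a private vertex in $U_j\setminus N^3[v_i]$.
\end{enumerate}
These are conditions on profiles. Indeed, $|N[u]\cap E|$ is the known number $|N[u]\cap J|$ plus $|N[u]\cap X_1|$. Also, $N[u]\cap E=N[u]\cap D$ for $u\notin N^3[v_i]$, so the second alternative in (iii) is known in advance. The same equality and~\eqref{eq:layers} show that $E$ always dominates $U_j\setminus N^3[v_i]$, and that the vertices of $E\setminus N^4[v_i]$ keep their private vertices. Hence $E\in\cD_j$ if and only if (i)--(iii) hold for some $X_2$.

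We may further force or forbid the membership of any vertices in $X_1$ and $X_2$, and Theorem~\ref{thm:main} decides in time $n^{O(k^2)}$ whether a solution remains. With $j=i-1$, at most $n$ such tests find the lexicographically first member of $\cD_{i-1}$ that agrees with $D$ outside $B$. If it is not $D$, the only child is $D^+$. Otherwise the children are $D^+$ and all new $E\in\cD_i$ with $E\setminus B=J$.

Take $j=i$. By Lemma~\ref{lem:new}, $E$ is new if and only if, for some $y\in B\setminus\{v_i\}$, we have $y\in X_1$ and $X_2\cap N[y]\cap U_{i-1}=\emptyset$. By trying every $y$, we can decide whether a partial choice of $X_1$ extends to a new set. Backtracking over the vertices of $B$ with this test lists each new child once and never enters an empty branch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Traverse the tree depth first, using Lemma~\ref{lem:children}, and output the nodes at depth $n$. All leaves are at depth $n$, so the traversal takes $O(n)$ steps before the first output, between two outputs and after the last one. Each step takes time $n^{O(k^2)}$. We store only the states of the at most $n$ enumerations along the current path.
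\end{proof}

\end{document}
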